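\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ideal}{\mathfrak a}
\newcommand{\Dcal}{\mathcal D}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\udim}{udim}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}

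\title[Realizing Towers and Class Groups of HNP Rings]{Realizing the Towers and Class Groups of Hereditary Noetherian Prime Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which systems of towers of simple modules, with which ranks, occur in hereditary noetherian prime (HNP) rings. We also show that the class group can be chosen independently of the nontrivial towers. In particular, there are HNP domains with infinitely many nontrivial faithful towers, and bounded HNP domains with uncountably many nontrivial cycles. The rings are defined by inequalities between divisors.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Steinitz, a finitely generated projective module over a commutative Dedekind domain is determined by its rank and an element of the class group. Claborn \cite{Cl} completed this picture by showing that every abelian group is such a class group.

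Both results have analogues for Dedekind prime rings. The class group again classifies finitely generated projective modules of a given rank, now up to stable isomorphism. Smertnig \cite{Sm17} proved that every abelian group occurs, even for simple Dedekind domains.

For hereditary noetherian prime (HNP) rings, the analogue of Steinitz's theorem is due to Levy and Robson \cite{LR}, and it needs further invariants. The simple modules of an HNP ring $R$ are partitioned into \emph{towers}. A tower is a finite sequence
$$ W_0 \rightarrow W_1 \rightarrow \dots \rightarrow W_{n-1} $$
with $\Ext^1(W_{k-1},W_k)\neq 0$ and $W_k$ unfaithful for $k\geq 1$. Either $W_0$ is faithful, and one speaks of a \emph{faithful tower}, or the sequence closes up to a \emph{cycle} of unfaithful modules. The tower is \emph{trivial} if $n=1$. An unfaithful simple module $W$ has \emph{rank} $r$ if $R/\ann W$ is a ring of $r\times r$ matrices over a division ring. We give faithful simple modules the rank $\infty$. The \emph{type} of a tower is the sequence of ranks
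$$ (r_0,r_1,\ldots,r_{n-1}), \qquad r_0\in\Z_{>0}\cup\{\infty\}, \quad r_1,\ldots,r_{n-1}\in\Z_{>0}, $$
taken up to rotation in the case of a cycle. The uniform dimension, the types of the nontrivial towers, and the class group together describe the stable isomorphism classes of finitely generated projective $R$-modules \cite[Theorem 35.12]{LR}.

This leaves the inverse problem, the counterpart of Claborn's theorem: which systems of invariants come from a ring? Classical hereditary orders have only finitely many nontrivial towers, and so do the rings obtained from Dedekind prime rings by Robson's iterated idealizers \cite{Ro}. Stafford and Warfield \cite{SW84,SW85} constructed HNP rings with infinitely many nontrivial cycles. To our knowledge the known examples go no further, and even the following two cases have remained open, although the theory in \cite{LR} allows for both. Can an HNP ring have infinitely many nontrivial faithful towers? Can it have uncountably many nontrivial towers?

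Our approach uses the language of multiplicative ideal theory. Rump and Yang \cite{RY} described two-sided ideals of HNP rings by divisors, and Vitas \cite{Vi} recently did so for the category of one-sided ideals of bounded HNP rings. In his work, multiplication by an ideal becomes an affine map on divisors \cite[Proposition 2.5]{Vi}, a fractional $(R,S)$-ideal is determined by its divisor \cite[Theorem 2]{Vi}, and over a suitable pair of rings every divisor with a given support comes from an ideal \cite[Lemma 4.7]{Vi}. Here we begin with an affine action of a group on divisors, and build a ring whose one-sided ideals are controlled by these divisors.

In this paper, we solve the inverse problem. Call a family of types \emph{$d$-admissible} if
\begin{enumerate}
\item[(A1)] $d$ divides all but finitely many of the finite ranks that appear in the family, counted with repetition, and
\item[(A2)] $d$ divides $r_0+\dots+r_{n-1}$ for every type in the family with $r_0<\infty$.
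\end{enumerate}

\begin{mainthm}\label{main-towers}
Let $d\geq 1$, and let $(r^t)_{t\in T}$ be a nonempty family of types, of any cardinality. This is the family of types of all the towers of some HNP ring of uniform dimension $d$ if and only if it is $d$-admissible. In that case, the ring can be chosen to be an algebra over any given field.
\end{mainthm}

Every family is $1$-admissible, so the towers of an HNP domain are subject to no restriction. Both questions above therefore have a positive answer. If no rank in the family is $\infty$, the ring is bounded. Additionally, we will show that the class group is independent of the other invariants in the theorem of Levy and Robson.

\begin{mainthm}\label{main-class}
Let $(r^t)_{t\in T}$ be a $d$-admissible family of nontrivial types, and let $C$ be an abelian group. Then, there is an HNP ring of uniform dimension $d$ with class group $C$ whose nontrivial towers have precisely these types.
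\end{mainthm}

The trivial towers cannot be prescribed freely along with $C$, because a ring with finitely many towers has a finitely generated class group.

Our rings consist of matrices of Malcev--Neumann series. Controlling the ideals of a series ring by initial terms is a standard device (see \cite{Tu}). For the group $\Z$, the finite series in our rings resemble the graded idealizers in the Weyl algebra studied by Sierra \cite{Si}. The ring of coefficients is obtained by Claborn's method. The new point is that the divisors defining the ring may have infinite support, as long as each group element changes them at only finitely many primes. A small instance is given in Example \ref{example}.

\section{Preliminaries}

Modules are right modules, and HNP rings are assumed not to be artinian. Let $R$ be an HNP ring with ring of quotients $Q$. The facts about towers and ranks that we now recall are from \cite{LR}; they are collected in \cite[\S 2]{Sm19}.

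For simple modules $V$ and $W$ with $\Ext^1(V,W)\neq 0$, we call $V$ a \emph{predecessor} of $W$, and $W$ a \emph{successor} of $V$. Up to isomorphism, an unfaithful simple module has exactly one predecessor, and a simple module $V$ has at most one unfaithful successor $V^+$. The towers are the connected components of the graph with arrows $V\rightarrow V^+$.

If $W$ is an unfaithful simple module, then $R/\ann W$ is simple artinian. For a finitely generated projective module $P$, let $\rho(P,W)$ be the length of $P/P\ann W$, so that $\rho(R,W)$ is the rank of $W$. The \emph{genus} $\Psi(P)$ is the list consisting of $\udim P$ and all the numbers $\rho(P,W)$. It is additive, and the \emph{class group} $\Cl(R)$ is the kernel of $\Psi$ on $K_0(R)$. We have
\begin{align}\label{standard}
\rho(P,W)=\frac{\udim P}{\udim R}\,\rho(R,W)
\end{align}
for all but finitely many $W$. For every cycle, the equality obtained by summing both sides of \eqref{standard} over that cycle holds without exception.

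A finite length module $N\cong P/P'$ has a class $[N]=[P]-[P']$ in $K_0(R)$, which is additive on exact sequences. By \cite[Corollary 2.5]{Sm19}, for a simple module $V$ we have
\begin{align}\label{genus-simple}
\Psi([V])=\varepsilon_V-\varepsilon_{V^+}.
\end{align}
Here $\varepsilon_W$ is the unit vector at $W$, and a term is omitted if its index is faithful or does not exist.

\begin{proposition}\label{necessary}
The types of the towers of an HNP ring of uniform dimension $d$ form a $d$-admissible family.
\end{proposition}

\begin{proof}
Apply \eqref{standard} and its version for cycles to a uniform right ideal $P$.
\end{proof}

An \emph{overring} is a ring $S$ with $R\subseteq S\subseteq Q$. It is either $Q$ or an HNP ring, it is flat over $R$ on both sides, and $S\otimes_R S\cong S$ (see \cite{Go} and \cite[\S 13]{LR}). We say that $S$ \emph{kills} a module $V$ if $V\otimes_R S=0$. For every set of simple modules, there is an overring that kills these simple modules and no others \cite[Theorem 13.8]{LR}. If $S\neq Q$, the simple $S$-modules are the modules $V\otimes_R S$ with $V$ simple and not killed \cite[Theorem 13.12]{LR}. We need the following consequence.

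\begin{proposition}\label{overring}
Let $\mathcal T$ be a nonempty set of towers of $R$. Let $S$ be the overring that kills precisely the simple modules outside these towers. Then, $S$ is an HNP ring, and tensoring with $S$ gives a type-preserving bijection from $\mathcal T$ to the set of all towers of $S$.
\end{proposition}

\begin{proof}
Since $Q$ kills every simple module, we have $S\neq Q$. Let $W$ belong to a tower in $\mathcal T$. Then $W$ embeds in $W\otimes S$, and the cokernel is a quotient of $S/R$. The module $S/R$ is a sum of finite length modules. All their composition factors are killed, because $S$ is flat and $(S/R)\otimes S=0$. On the other hand, no nonzero $R$-submodule of an $S$-module is killed. Hence $W$ is the socle of $(W\otimes S)_R$, and the simple modules $W\otimes S$ are pairwise nonisomorphic.

If $W$ is faithful, then so is $W\otimes S$, since every nonzero ideal of $S$ meets $R$ nontrivially.

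Assume that $W$ is unfaithful. Its only predecessor is in the same tower, so $\Ext^1(N,W)=0$ for every killed simple module $N$. A simple submodule of $(W\otimes S)/W$ would therefore lift to a killed submodule of $W\otimes S$. This shows that $W\otimes S=W$. It follows that $\End_S(W)=\End_R(W)$; call this division ring $\Delta$. The ring $R$ already maps onto $\End_\Delta(W)$, so $S/\ann_S W\cong R/\ann_R W$. Thus $W$ is unfaithful over $S$, with the same rank.

Finally, for such a $W$ and any simple $R$-module $V$, flatness gives
$$\Ext^1_S(V\otimes S,W)\cong\Ext^1_R(V,W).$$
The arrows $V\rightarrow V^+$ are therefore preserved, and no new ones appear.
\end{proof}

Now let $K$ be a field, and let $G$ be a totally ordered abelian group, written multiplicatively, that acts on $K$ by automorphisms. The formal series
$$ f=\sum_{g\in G}a_g g \qquad (a_g\in K) $$
with well-ordered support form a division ring $F=K((G))$, in which $ga=g(a)g$ \cite[\S 14]{La}. The \emph{monomials} $ag$ with $a\neq 0$ form a subgroup of $F^\times$. The nonzero summands $a_gg$ are the \emph{terms} of $f$. The term with the least $g$ is the \emph{initial term} $\ini(f)$, and $\ini(ff')=\ini(f)\ini(f')$.

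\section{Divisors and Submodules}\label{sec-ring}

In this section we define the ring and show that it is hereditary and noetherian. The main step is Proposition \ref{submodules}, by which a submodule of a row of the ring is determined by its divisor, up to a factor with initial term $1$.

Let $D$ be a commutative Dedekind domain that is not a field. Let $K$ be its field of fractions, and $X$ its set of maximal ideals. Let a totally ordered abelian group $G$ act on $D$, and put $F=K((G))$. For $a\in K^\times$, let $\dv(a)$ be the function $\pp\mapsto v_\pp(a)$ on $X$; we use the same notation for fractional ideals. Functions on $X$ are added, multiplied and compared pointwise. We write $\pp$ also for the indicator function of $\{\pp\}$, and set $(gE)(\pp)=E(g^{-1}\pp)$.

Fix a function $n\colon X\rightarrow\Z_{>0}$ that is constant on $G$-orbits, and functions $h_1,\ldots,h_d\colon X\rightarrow\Z$ such that
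\begin{enumerate}
\item[(H1)] $gh_j-h_i$ has finite support for all $g\in G$ and all $i,j$.
\end{enumerate}
By a \emph{divisor} we mean an element of
$$\Dcal=\{E\colon X\rightarrow\Z \mid E-h_1 \text{ has finite support}\}.$$
Since $\dv(g(a))=g\dv(a)$, the formula
\begin{align}\label{action}
(ag)\cdot E=n\dv(a)+gE
\end{align}
defines an action of the group of monomials on $\Dcal$ by order automorphisms.

\begin{definition}
For $E,E'\in\Dcal$, let
$$H(E,E')=\{f\in F \mid w\cdot E'\geq E \text{ for every term $w$ of $f$}\}.$$
We define
$$R=\big(H(h_i,h_j)\big)_{i,j}\subseteq M_d(F)$$
and
$$L(E)=\big(H(E,h_1),\ldots,H(E,h_d)\big)\subseteq F^{1\times d}.$$
\end{definition}

The coefficients of $g$ that are allowed in $H(E,E')$ form the fractional ideal of $D$ with valuations $\lceil (E-gE')/n\rceil$. Hence $H(E,E')$ is an additive group. Each coefficient of a product of series is a finite sum, so for every monomial $w$ we have
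\begin{align}\label{compose}
H(E,E')\,H(E',E'')\subseteq H(E,E'') \quad\text{and}\quad wL(E)=L(w\cdot E).
\end{align}
It follows that $R$ is a ring and $L(E)$ is a right $R$-module. The ring $R$ contains the scalar matrices over $D$ and the diagonal matrix units $e_1,\ldots,e_d$. We identify $e_iR$ with $L(h_i)$.

\begin{remark}
The coefficients of $1\in G$ in $R$ form a classical order $\Lambda\subseteq M_d(K)$, which is hereditary under condition (H2) below. The coefficients of $g$ form a fractional $(\Lambda,g\Lambda g^{-1})$-ideal. Thus $R$ is assembled from morphisms in the category of one-sided ideals of \cite{Vi}, and \eqref{action} plays the role of the composition of divisors.
\end{remark}

\begin{example}\label{example}
Let $k$ be a field and $T$ a nonempty set. Let $D$ be the localization of $k[y_{t,m}\mid t\in T,\ m\in\Z]$ at the polynomials that are divisible by no variable. This is a PID, since it is factorial and two distinct coprime products of variables add up to a unit. Its primes are the $y_{t,m}$. Let $G$ be the free abelian group on $T$, ordered lexicographically, and let the generator $t$ act by $y_{t,m}\mapsto y_{t,m+1}$, fixing the other variables. Take $d=1$ and $n=2$, and let $h_1$ be $1$ at the primes $y_{t,0}$ and $0$ elsewhere. Then,
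$$R=\Big\{\sum a_gg\in F \ \Big|\ a_g\in D, \text{ and } y_{t,0}\mid a_g \text{ whenever $t$ occurs in $g$}\Big\}.$$
Theorem \ref{towers} will show that $R$ is an HNP domain with exactly $|T|$ nontrivial towers, all of type $(\infty,1)$.
\end{example}

Let $I$ be a nonzero submodule of some $L(E_0)$. Since $e_j\in R$, we have $I=(I_1,\ldots,I_d)$ with $I_j\subseteq F$. We define the \emph{divisor} of $I$ as the pointwise minimum
$$\partial I=\min\{\ini(f)\cdot h_j \mid 1\leq j\leq d,\ 0\neq f\in I_j\}.$$
Each divisor in this set exceeds $E_0$ by a nonnegative function of finite support. Hence $\partial I\in\Dcal$, and $\partial I$ is the minimum of finitely many of them.

\begin{proposition}\label{submodules}
Let $I$ be a nonzero submodule of $L(E_0)$.
\begin{enumerate}
\item There is a $q\in F$ with $\ini(q)=1$ and $I=qL(\partial I)$.
\item The module $I$ is finitely generated and projective.
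\item If $I\subseteq I'\subseteq L(E_0)$, then $\partial I\geq\partial I'$, with equality only if $I=I'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $E=\partial I$. Choose finitely many nonzero $f_s\in I_{j_s}$, with initial terms $w_s$, such that $E=\min_s w_s\cdot h_{j_s}$. Consider the ideals
$$\mathfrak b_s=\{b\in D \mid b=0 \text{ or } n\dv(b)\geq w_s\cdot h_{j_s}-E\}.$$
We have $\mathfrak b_s\subseteq\pp$ only if $(w_s\cdot h_{j_s})(\pp)>E(\pp)$, so no maximal ideal contains all of them. Write $1=\sum_s b_s$ with $b_s\in\mathfrak b_s$, omit the indices with $b_s=0$, and set
$$w_s'=w_s^{-1}b_s \quad\text{and}\quad q=\sum_s f_sw_s'.$$
Since $\ini(f_sw_s')=b_s$, we have $\ini(q)=1$. From $b_s\cdot E\geq w_s\cdot h_{j_s}$ we get $w_s'\cdot E\geq h_{j_s}$, and therefore
\begin{align}\label{dual}
w_s'L(E)\subseteq L(h_{j_s})=e_{j_s}R.
\end{align}
As $f_sL(h_{j_s})\subseteq I$, this gives $qL(E)\subseteq I$.

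Conversely, let $f\in I_j$, and assume that $q^{-1}f\notin H(E,h_j)$. The support of $q^{-1}f$ is well-ordered, so we can cut the series at its first term outside $H(E,h_j)$. This gives $q^{-1}f=x+x'$ with $x\in H(E,h_j)$ and $\ini(x')\cdot h_j\not\geq E$. But then $qx'=f-qx$ lies in $I_j$ and has initial term $\ini(x')$, which contradicts the definition of $E$. This proves (1).

By \eqref{dual}, the maps $x\mapsto w_s'q^{-1}x$ define a homomorphism $I\rightarrow\bigoplus_s e_{j_s}R$. It is split by $(x_s)_s\mapsto\sum_s f_sx_s$, which proves (2).

The inequality in (3) is clear. If $\partial I=\partial I'$, then the same elements $f_s$ and $b_s$ can be used for $I'$, and so $I'=qL(E)=I$.
\end{proof}

\begin{proposition}\label{hereditary}
The ring $R$ is prime, and it is noetherian and hereditary on both sides.
\end{proposition}

\begin{proof}
The ring is prime because it contains the $e_i$, and each $e_iRe_j$ is a nonzero subset of the division ring $F$. A right ideal is an iterated extension of submodules of the $e_iR$. It is thus finitely generated and projective by Proposition \ref{submodules}.

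Let $F'$ be the series ring formed with the opposite order on $G$. The rule $\iota(ag)=g^{-1}(a)g^{-1}$, applied to each term, gives an anti-isomorphism $F\rightarrow F'$. Applying $g^{-1}$ to the inequality $n\dv(a)+gh_j\geq h_i$, we see that it is equivalent to
$$\iota(ag)\cdot(-h_i)\geq -h_j.$$
Hence $\iota$, combined with transposition, is an anti-isomorphism from $R$ to the ring defined over $F'$ by $-h_1,\ldots,-h_d$. These functions also satisfy (H1), so the statements on the left follow from those on the right.
\end{proof}

\section{Towers}\label{sec-towers}

We will now read off the towers of $R$ from the level sets of the $h_i$. For a $G$-orbit $O\subseteq X$, let $n_O$ be the value of $n$ on $O$. For $k\in\Z/n_O\Z$, put
$$O_k=\{(\qq,i)\in O\times\{1,\ldots,d\} \mid h_i(\qq)\equiv k \pmod{n_O}\}.$$
From here on we also assume that
\begin{enumerate}
\item[(H2)] $0\leq h_i<n$ for all $i$, every $O_k$ is nonempty, and $O_k$ is finite for $k\neq 0$.
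\end{enumerate}

\begin{lemma}\label{every-divisor}
For every $E\in\Dcal$ we have $\partial L(E)=E$, and $L(E)/L(E+\pp)$ is simple for every $\pp\in X$. Moreover, $R$ is an HNP ring of uniform dimension $d$.
\end{lemma}

\begin{proof}
Clearly $\partial L(E)\geq E$. Given $\pp$, by (H2) there are $g$ and $j$ with $h_j(g^{-1}\pp)\equiv E(\pp)$ modulo $n(\pp)$. We can then choose $a\in K^\times$ such that $(ag)\cdot h_j\geq E$, with equality at $\pp$. Hence $\partial L(E)=E$.

By Proposition \ref{submodules}(3), the quotient $L(E)/L(E+\pp)$ is simple, and every nonzero submodule of $L(E)$ has finite colength. The module $L(E)$ itself has infinite length, so any two nonzero submodules intersect nontrivially. Thus the $e_iR$ are uniform and not artinian, and the last claim follows from Proposition \ref{hereditary}.
\end{proof}

\begin{lemma}\label{simples}
Up to isomorphism, $L(E)/L(E+\pp)$ depends only on the orbit $O$ of $\pp$ and on the residue $k$ of $E(\pp)$ modulo $n_O$. Denote this module by $U_{O,k}$.

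The annihilator in $D$ of a nonzero element of $U_{O,k}e_j$ is an intersection of maximal ideals $\qq$ with $(\qq,j)\in O_k$, and every such $\qq$ is the annihilator of some element. In particular, the modules $U_{O,k}$ are pairwise nonisomorphic.
\end{lemma}

\begin{proof}
If $E'\geq E$ and $E'(\pp)=E(\pp)$, then $L(E')\not\subseteq L(E+\pp)$. The inclusion $L(E')\subseteq L(E)$ therefore induces an isomorphism of the two simple quotients. By passing to the maximum of two divisors, we see that the module depends only on $\pp$ and $E(\pp)$. By \eqref{compose}, left multiplication by $ag$ replaces the pair $(\pp,E(\pp))$ by
$$\big(g\pp,\ E(\pp)+n_Ov_{g\pp}(a)\big).$$
This proves the first claim.

Compare the coefficients of $g$ that are allowed in $H(E,h_j)$ and in $H(E+\pp,h_j)$. These two fractional ideals are equal unless $(g^{-1}\pp,j)\in O_k$, in which case they differ by a factor $\pp$. Since $(ag)b=a\,g(b)g$, their quotient is then isomorphic to $D/g^{-1}\pp$ under the right action of $D$. Thus the $D$-module $U_{O,k}e_j$ lies between the direct sum and the direct product of these modules $D/g^{-1}\pp$. The remaining claims follow.
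\end{proof}

\begin{lemma}\label{ranks}
The module $U_{O,k}$ has rank $|O_k|$ if $O_k$ is finite, and it is faithful otherwise.
\end{lemma}

\begin{proof}
Write $U=U_{O,k}$, and note that $U\cong L(h_i)/L(h_i+\qq)$ for each $(\qq,i)\in O_k$.

First, let $O_k$ be finite. Let $Z_i$ be the sum of the $\qq$ with $(\qq,i)\in O_k$, and consider the nonzero right ideal
$$M=\bigoplus_{i=1}^d L(h_i+Z_i)\subseteq R.$$
The module $R/M$ has length $|O_k|$ and embeds in $U^{|O_k|}$, so $R/M\cong U^{|O_k|}$. It remains to show that $M$ is a two-sided ideal, since then $M=\ann U$.

For this, it is enough to check that a monomial $w=ag$ with $w\cdot h_j\geq h_i$ satisfies
$$w\cdot(h_j+Z_j)=w\cdot h_j+gZ_j\geq h_i+Z_i.$$
Only the primes $\qq$ with $(\qq,i)\in O_k$ need attention. If $(g^{-1}\qq,j)\in O_k$, then $(gZ_j)(\qq)=1$. Otherwise, $(w\cdot h_j)(\qq)$ is not congruent to $h_i(\qq)$ modulo $n_O$, and so it is at least $h_i(\qq)+1$. The inequality holds in both cases.

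Now let $O_k$ be infinite. Let $x\in R$ have a nonzero entry at $(i,j)$, with initial term $w$. By (H1), there are infinitely many $\qq$ with $(\qq,i)\in O_k$, and $w\cdot h_j$ agrees with $h_i$ at all but finitely many of them. For a $\qq$ at which they agree, we have $e_ix\notin L(h_i+\qq)$. Thus $x$ does not annihilate $U$.
\end{proof}

\begin{lemma}\label{ext}
We have $\Ext^1(U_{O,k},U_{O,k+1})\neq 0$.
\end{lemma}

\begin{proof}
Take $(\pp,i)\in O_k$. The module $N=L(h_i)/L(h_i+2\pp)$ has a submodule $U_{O,k+1}$ with quotient $U_{O,k}$. It is generated by the image $x=xe_i$ of $e_i$. The annihilator of $x$ in $D$ is $\pp$ if $n_O\geq 2$, and $\pp^2$ if $n_O=1$.

Assume that $N\cong U_{O,k}\oplus U_{O,k+1}$. If $n_O\geq 2$, the second component of $x$ is a nonzero element of $U_{O,k+1}e_i$ annihilated by $\pp$. Lemma \ref{simples} then gives $(\pp,i)\in O_{k+1}$, which is false. If $n_O=1$, the same lemma shows that $\pp^2$ is an intersection of maximal ideals, which is also false.
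\end{proof}

In general, $R$ has many simple modules besides the $U_{O,k}$. The next lemma will show that they all lie in trivial towers.

\begin{lemma}\label{no-others}
If $V$ is an unfaithful simple module with $\Ext^1(V,V)=0$, then $V\cong U_{O,k}$ for some $O$ and $k$.
\end{lemma}

\begin{proof}
Let $M=\ann V$. The restriction $\Hom(R,V)\rightarrow\Hom(M,V)$ is zero, and $R/M$ is a direct sum of copies of $V$. Hence
$$\Hom(M,V)\cong\Ext^1(R/M,V)=0.$$
Since $R$ is prime, each $e_iM$ is nonzero. By Proposition \ref{submodules}, $M$ is isomorphic to the right ideal $M'=\bigoplus_i L(\partial(e_iM))$ of $R$. Thus $\Hom(M',V)=0$, and in particular $VM'=0$. This makes $V$ a quotient of $R/M'$, a finite length module whose composition factors all have the form $U_{O,k}$.
\end{proof}

\begin{theorem}\label{towers}
Assume (H1) and (H2). For every orbit $O$, the sequence
$$U_{O,0}\rightarrow U_{O,1}\rightarrow\dots\rightarrow U_{O,n_O-1}$$
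is a tower of the HNP ring $R$, of type $(|O_0|,\ldots,|O_{n_O-1}|)$. Different orbits give different towers, and all the other towers of $R$ are trivial.
\end{theorem}

\begin{proof}
Let $V$ be an unfaithful successor of $U_{O,k}$. If $\Ext^1(V,V)\neq 0$, then $V\cong U_{O,k}$ by uniqueness of the predecessor. Otherwise, Lemma \ref{no-others} applies. In both cases $V\cong U_{O',k'}$ for some $O'$ and $k'$. By Lemma \ref{ext}, the unique predecessor of $V$ is $U_{O',k'-1}$, so Lemma \ref{simples} gives $V\cong U_{O,k+1}$.

Together with Lemmas \ref{ranks} and \ref{ext}, this shows that the given sequence is a cycle if $O_0$ is finite, and a full faithful tower otherwise. Its type is as stated, and different orbits give different towers by Lemma \ref{simples}.

Finally, a nontrivial tower contains an unfaithful module that is not its own predecessor. By Lemma \ref{no-others}, this module is one of the $U_{O,k}$.
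\end{proof}

\section{Class Group}\label{sec-class}

In this section we will show that passing from $D$ to $R$ does not change the class group. For an orbit $O$, put
$$D_O=\bigcap_{\pp\in O}D_\pp \quad\text{and}\quad S_O=D_O((G))\subseteq F.$$
The ring $D_O$ is a $G$-stable Dedekind domain whose maximal ideals are the $\pp D_O$ with $\pp\in O$. In addition to (H1) and (H2), we assume that
\begin{enumerate}
\item[(H3)] $G$ acts trivially on $\Cl(D)$, and every $D_O$ is a PID.
\end{enumerate}
Since $0\leq h_i<n$, the coefficients of all entries of elements of $R$ lie in $D$. Hence $R\subseteq M_d(S_O)$.

For $f\in F^\times$ with $\ini(f)=ag$, let
$$\mu_O(f)=\sum_{\pp\in O}v_\pp(a).$$
This is a homomorphism $F^\times\rightarrow\Z$. It is nonnegative on $S_O\setminus\{0\}$, and therefore zero on $S_O^\times$. As $\Z$ is abelian, we may compose $\mu_O$ with the Dieudonn\'e determinant $\det\colon\GL_N(F)\rightarrow F^\times/[F^\times,F^\times]$ \cite{Di}.

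\begin{lemma}\label{det}
For every $\beta\in\GL_N(S_O)$, we have $\mu_O(\det\beta)=0$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=1$ being clear. Without changing $\mu_O(\det\beta)$, we may multiply $\beta$ on the left by elementary matrices over $S_O$, by diagonal matrices with entries in $G$, and by matrices in $\GL_N(D_O)$. Among the matrices obtained in this way, choose one whose entry $f$ at $(1,1)$ is nonzero, with $\mu_O(f)$ minimal. Write $\ini(f)=ag$.

Let $f'$ be the entry at $(i,1)$ for some $i>1$, and assume that $f'f^{-1}\notin S_O$. Then $f'f^{-1}=x+x'$, where $x\in S_O$ and $\ini(x')=cg'$ with $c\notin D_O$. Subtract $x$ times the first row from row $i$, and then multiply row $i$ by $g'^{-1}$. The new entry at $(i,1)$ has initial term $a'g$, where
$$a'=g'^{-1}(c)\,a\in D_O\setminus aD_O.$$
Since $D_O$ is a PID, a matrix in $\GL_2(D_O)$ applied to these two rows produces an entry at $(1,1)$ with initial term $\gcd(a,a')\,g$. This contradicts the minimality of $\mu_O(f)$.

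Hence $f'f^{-1}\in S_O$ for every $i>1$, and we can clear the first column below $f$. Then $f\in S_O^\times$ and the remaining block lies in $\GL_{N-1}(S_O)$, so the induction hypothesis applies.
\end{proof}

\begin{theorem}\label{class}
Assume (H1), (H2) and (H3). Then, $\Cl(R)\cong\Cl(D)$.
\end{theorem}

\begin{proof}
Put $P=e_1R=L(h_1)$. Every finitely generated projective module is isomorphic to a direct sum of submodules of the $e_iR$, and hence to a direct sum of modules $L(E)$. Therefore, $K_0(R)$ is generated by $[P]$ and the classes $[U_{O,k}]$. Consider an element
$$\xi=m[P]+\sum_{O,k}c_{O,k}[U_{O,k}].$$
By \eqref{genus-simple} and Theorem \ref{towers}, its genus vanishes if and only if $m=0$ and $c_{O,k}=c_{O,k-1}$ whenever $O_k$ is finite. By (H2), the last condition says that $c_{O,k}$ does not depend on $k$. Thus $\Cl(R)$ is generated by the elements $\gamma_O=\sum_k[U_{O,k}]$.

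Define a surjective homomorphism from the group of fractional ideals of $D$ to $\Cl(R)$ by sending $\pp$ to $\gamma_{G\pp}$. Let $\ideal$ be a nonzero ideal of $D$. The module $\ideal P$ is contained in $L(h_1+n\dv(\ideal))$, and it contains $L(h_1+n\dv(a))$ for each nonzero $a\in\ideal$. Proposition \ref{submodules}(3) gives
$$\ideal P=L(h_1+n\dv(\ideal)).$$
Counting composition factors, we see that $\ideal$ is sent to $[P]-[\ideal P]$. This is zero if $\ideal$ is principal, so we obtain a surjection $\Cl(D)\rightarrow\Cl(R)$.

To show that it is injective, assume that $[\ideal P]=[P]$. Then
$$P\oplus R^m\cong\ideal P\oplus R^m$$
for some $m$. Both sides are direct sums of $N=1+md$ row modules, and we regard them as sets of $N\times d$ matrices over $F$. A homomorphism from $e_iR$ to a row module is left multiplication by an element of $F$. The isomorphism is therefore left multiplication by some $\alpha\in M_N(F)$.

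Fix an orbit $O$, and write $\ideal D_O=a_OD_O$. We have $L(h_i)M_d(S_O)=S_O^{1\times d}$. Multiplying on the right by $M_d(S_O)$ thus yields
$$\alpha\, S_O^{N\times d}=\diag(a_O,1,\ldots,1)\,S_O^{N\times d}.$$
Hence $\diag(a_O,1,\ldots,1)^{-1}\alpha\in\GL_N(S_O)$, and in particular $\alpha$ is invertible. Represent $\det\alpha$ by a series with initial term $bg$. By Lemma \ref{det},
$$\sum_{\pp\in O}v_\pp(b)=\mu_O(\det\alpha)=\mu_O(a_O)=\sum_{\pp\in O}v_\pp(\ideal).$$
Since $b$ does not depend on $O$, the valuations of $b^{-1}\ideal$ add up to zero on every orbit. By (H3), all primes in an orbit have the same class. Hence $b^{-1}\ideal$ is principal, and so is $\ideal$.
\end{proof}

\section{Coefficients and Realization}

It remains to find data satisfying (H1), (H2) and (H3) with prescribed level sets. The ring $D$ comes from the localization used by Claborn \cite{Cl} (see also \cite[\S 14]{Fo}), in which we spare a prescribed set of prime elements.

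\begin{lemma}\label{coefficients}
Let $B$ be a commutative Dedekind domain or a field, let $G$ be a group, and let $Y$ be a nonempty $G$-set. Then, there is a Dedekind domain $D\supseteq B$, with an action of $G$ by $B$-automorphisms, such that $Y$ embeds $G$-equivariantly in the set of nonzero maximal ideals of $D$, we have $\Cl(D)\cong\Cl(B)$, and (H3) holds.
\end{lemma}

\begin{proof}
Let $A$ be the polynomial ring over $B$ in the variables $y\in Y$ and further variables $z_1,z_2,\ldots$. Let $G$ permute $Y$ and fix $B$ and the $z_i$. Let $\Sigma$ be the multiplicative set generated by the prime elements of $A$ that are not associated to any $y\in Y$. It is $G$-stable, and we put $D=\Sigma^{-1}A$.

Adjoining variables to a Krull domain, or inverting prime elements, gives a Krull domain with the same class group \cite[\S\S 1, 7, 8]{Fo}. Thus $D$ is a Krull domain, and extension of ideals induces an isomorphism $\Cl(B)\rightarrow\Cl(D)$. In particular, $G$ acts trivially on $\Cl(D)$. The ideals $yD$ are distinct nonzero primes.

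Let $\mathfrak P$ be a prime of $A$ of height at least two. Choose $0\neq a\in\mathfrak P$, and then $b\in\mathfrak P$ outside the finitely many height one primes that contain $a$. Then $a,b$ is a regular sequence. If $z_i$ occurs in neither $a$ nor $b$, it follows that $az_i+b$ is a prime element, and it lies in $\mathfrak P\cap\Sigma$. Hence $D$ has dimension one, so it is a Dedekind domain.

Finally, let $O$ be an orbit and $\pp\in O$. Every class of $B$ contains an ideal that is not contained in the prime $\pp\cap B$. So we can choose an ideal $\mathfrak b\not\subseteq\pp\cap B$ of $B$ such that $\mathfrak bD$ is in the class of $\pp$. Since $G$ fixes $B$, no prime in $O$ contains $\mathfrak b$, and so $\mathfrak bD_O=D_O$. Hence $\pp D_O$ is principal, and $D_O$ is a PID.
\end{proof}

\begin{proposition}\label{realize}
Let $(r^t)_{t\in T}$ be a nonempty $d$-admissible family of types, and let $B$ be a commutative Dedekind domain or a field. Then, there is an HNP $B$-algebra $R$ of uniform dimension $d$ with $\Cl(R)\cong\Cl(B)$, which has distinct towers of types $r^t$ for $t\in T$, and whose other towers are all trivial.
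\end{proposition}

\begin{proof}
Write $r^t=(r^t_0,\ldots,r^t_{n_t-1})$. If $r^t_0=\infty$, put $Y_t=\Z$. Otherwise, put
$$Y_t=\Z/m_t\Z \quad\text{with}\quad m_t=(r^t_0+\dots+r^t_{n_t-1})/d,$$
which is an integer by (A2). Choose a map
$$\eta_t\colon Y_t\times\{1,\ldots,d\}\rightarrow\{0,\ldots,n_t-1\}$$
whose fibre over $k$ has $r^t_k$ elements. By (A1), for all but finitely many $t$ we can choose $\eta_t$ to be independent of the second coordinate, and we do so.

Let $G$ be the free abelian group on $T$, ordered lexicographically with respect to some total order on $T$. It acts on the disjoint union $Y$ of the $Y_t$: the generator $t$ adds $1$ on $Y_t$ and fixes all other points. Let $D$ be given by Lemma \ref{coefficients}, and regard $Y$ as a subset of $X$. Each $Y_t$ is then an orbit. On $Y_t$, set $n=n_t$ and $h_i(y)=\eta_t(y,i)$. On $X\setminus Y$, set $n=1$ and $h_i=0$.

Conditions (H2) and (H3) hold by construction. To check (H1), fix $g$, $i$ and $j$. The function $gh_j-h_i$ vanishes on $X\setminus Y$. It also vanishes on $Y_t$ if $t$ does not occur in $g$ and $\eta_t$ is independent of the second coordinate. Only finitely many $Y_t$ remain, and on each of them $h_i$ and $h_j$ have finite support. This proves (H1).

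Let $R$ be the ring of Section \ref{sec-ring}. It contains $B$ in its center, because $G$ fixes $B$. The conclusion now follows from Lemma \ref{every-divisor} and Theorems \ref{towers} and \ref{class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-towers}]
Admissibility is necessary by Proposition \ref{necessary}. Conversely, apply Proposition \ref{realize} with $B$ the given field. Then pass to the overring that kills every simple module outside the towers indexed by $T$. This overring is a $B$-algebra of uniform dimension $d$, and by Proposition \ref{overring} it is an HNP ring with exactly the required towers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-class}]
Add the trivial type $(\infty)$ to the family, so that it is nonempty and still $d$-admissible. By Claborn's theorem \cite{Cl}, there is a commutative Dedekind domain $B$ with class group $C$. The ring given by Proposition \ref{realize} has all the required properties.
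\end{proof}

\begin{thebibliography}{SW85}

\bibitem[Cl]{Cl} L.~Claborn, \emph{Every abelian group is a class group}, Pacific J. Math. \textbf{18} (1966), 219--222.

\bibitem[Di]{Di} J.~Dieudonn\'e, \emph{Les d\'eterminants sur un corps non commutatif}, Bull. Soc. Math. France \textbf{71} (1943), 27--45.

\bibitem[Fo]{Fo} R.~M.~Fossum, \emph{The divisor class group of a Krull domain}, Springer, 1973.

\bibitem[Go]{Go} K.~R.~Goodearl, \emph{Localization and splitting in hereditary noetherian prime rings}, Pacific J. Math. \textbf{53} (1974), 137--151.

\bibitem[La]{La} T.~Y.~Lam, \emph{A first course in noncommutative rings}, 2nd ed., Springer, 2001.

\bibitem[LR]{LR} L.~S.~Levy and J.~C.~Robson, \emph{Hereditary Noetherian prime rings and idealizers}, Math. Surveys Monogr. 174, Amer. Math. Soc., 2011.

\bibitem[Ro]{Ro} J.~C.~Robson, \emph{Idealizers and hereditary Noetherian prime rings}, J. Algebra \textbf{22} (1972), 45--81.

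\bibitem[RY]{RY} W.~Rump and Y.~Yang, \emph{Hereditary arithmetics}, J. Algebra \textbf{468} (2016), 214--252.

\bibitem[Si]{Si} S.~J.~Sierra, \emph{Rings graded equivalent to the Weyl algebra}, J. Algebra \textbf{321} (2009), 495--531.

\bibitem[Sm17]{Sm17} D.~Smertnig, \emph{Every abelian group is the class group of a simple Dedekind domain}, Trans. Amer. Math. Soc. \textbf{369} (2017), 2477--2491.

\bibitem[Sm19]{Sm19} D.~Smertnig, \emph{Factorizations in bounded hereditary Noetherian prime rings}, Proc. Edinb. Math. Soc. \textbf{62} (2019), 395--442; arXiv:1605.09274.

\bibitem[SW84]{SW84} J.~T.~Stafford and R.~B.~Warfield, Jr., \emph{Hereditary orders with infinitely many idempotent ideals}, J. Pure Appl. Algebra \textbf{31} (1984), 217--225.

\bibitem[SW85]{SW85} J.~T.~Stafford and R.~B.~Warfield, Jr., \emph{Constructions of hereditary Noetherian rings and simple rings}, Proc. London Math. Soc. (3) \textbf{51} (1985), 1--20.

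\bibitem[Tu]{Tu} A.~Tuganbaev, \emph{Laurent series rings and related rings}, De Gruyter, 2020.

\bibitem[Vi]{Vi} D.~Vitas, \emph{Multiplicative one-sided ideal theory of hereditary Noetherian prime rings}, arXiv:2606.09683 (2026).

\end{thebibliography}

\end{document}
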